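# Collaborative Reinforcement Learning with Limited Interaction: Optimal Round–Regret Tradeoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how often $K$ agents must communicate in order to learn an unknown Markov decision process together. The process has $S$ states, $A$ actions and horizon $H$. Each agent plays $T$ episodes, divided into $R$ rounds, and adapts freely to its own observations inside a round. We determine the minimax regret up to logarithmic factors for all $K$ and $T$, and for every $R$ outside a polylogarithmic window around $H$. Linear speedup takes about $\log\log K$ rounds when $T\ge K^{1+\Omega(1)}HSA$, about $\log K$ rounds when $T\approx KHSA$, and at least about $H$ rounds when $HSA\le T\ll KHSA$. Earlier round bounds grew at least linearly in $H$ for every $T$. We also obtain the time–round tradeoff for finding an $\epsilon$-optimal policy. One exchange of messages gives speedup $\min\{K,H/\epsilon\}$, and nothing better is possible until the number of rounds approaches $H$.

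## 1 Introduction

Suppose that $K$ agents explore copies of one unknown environment and may talk to each other only a few times. How much do they gain from one another?

For multi-armed bandits the answer is well understood. Hillel et al. [5] and Tao, Zhang and Zhou [18] treated best arm identification, and Karpov, Zhang and Zhou [8] treated top-$m$ identification. In a bandit, however, any agent can sample any arm at any time. In reinforcement learning an agent must first discover how to reach a state, and its discovery is useless to the others until the next exchange. We find the optimal tradeoffs in this setting.

**Collaborative Learning with Limited Interaction.** We use the model of [8], with one episode in place of one arm pull. There are $T$ time steps, divided in advance into at most $R$ rounds. In each time step every agent plays one episode. It may choose its policy using its own past episodes and all messages received so far. Messages are exchanged only between rounds.

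**Episodic Reinforcement Learning.** A Markov decision process (MDP) has $H$ steps, $S$ states per step, $A$ actions and a fixed initial state $s_1$. States carry their step index, so there are $D=HSA$ state–action *pairs*. Playing the pair $x$ gives a known reward $r(x)\in[0,1]$ and a next state drawn from an unknown distribution $P_x$. Let $V^\pi$ be the value of a policy $\pi$, and let $\pi^\star$ be an optimal policy, with value $V^\star$.

The regret is the sum of $V^\star-V^\pi$ over all $KT$ episodes. We write $\mathrm{Reg}(K,T,R)$ for the minimax expected regret. A single learner that plays all $KT\ge D$ episodes has minimax regret $\tilde\Theta(\sqrt{H^3SAKT})$ [3, 20]. Matching this bound is called *linear speedup*.

**Our Contributions.** Let $\iota=\lceil\log_2(HSAKT)\rceil$. The notation $\tilde\Theta$ hides powers of $\iota$. For $u=T/D\ge1$ define
$$
\rho_R=\max_{0\le i<R}\Big(K\,(u/K)^{2^i}\Big)^{\frac{1}{2(2^i+R-1-i)}}. \tag{1}
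$$

1. For $R\le H/(128\iota^2)$ and $T\ge HSA$,
$$\mathrm{Reg}(K,T,R)=\tilde\Theta\big(KH^2SA\cdot\rho_R\big).$$
The upper bound holds for every $R$. The terms $i=0$ and $i=R-1$ give $KH^2SA\,u^{1/(2R)}$ and $K^{2^{-R}}\sqrt{H^3SAKT}$. For the same $R$ and $T<HSA$, the regret is $\tilde\Theta(HKT)$, however many agents there are. See Theorems 6 and 12.

2. For $R\ge 2H\iota^2$,
$$\mathrm{Reg}(K,T,R)=\tilde\Theta\big(\min\{HKT,\ \sqrt{H^3SAKT}+KH^2\}\big).$$
Further rounds bring no improvement. See Theorems 7 and 12.

3. The time needed to find an $\epsilon$-optimal policy, for $\epsilon\le H/128$, is
$$\tilde\Theta\Big(\frac{H^3SA}{K\epsilon^2}+\frac{H^2SA}{\epsilon}\Big)\ \text{ if } 1\le R\le \frac{H}{128\iota^2},\qquad \tilde\Theta\Big(\frac{H^3SA}{K\epsilon^2}+H\Big)\ \text{ if } R\ge 2H\iota.$$
Here the observations are pooled after the last round. See Theorem 15.

All our algorithms run in polynomial time. We do not determine the behavior inside the window around $R=H$, and our lower bounds are for round lengths fixed in advance.

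**Speedup.** Let $v=T/(KHSA)$. Item 1 and Lemma 1 have the following consequences.

- If $v\ge1$, then $O\big(1+\frac{\log K}{\log 2v}+\log\log 4K\big)$ rounds give linear speedup. This is at most $O(\log 2K)$, whatever the size of the MDP.
- If $v\ge 1$, linear speedup with at most $H/(128\iota^2)$ rounds requires $\Omega\big(\frac{\log K}{\log \iota v}+\log\frac{\log K}{\log\iota}\big)$ of them.
- If $T\ge HSA$ and $v\le\iota^{-\omega(1)}$, linear speedup requires $\tilde\Omega(H)$ rounds. By Item 2, $\tilde O(H)$ rounds suffice as long as $T\ge KH/(SA)$.

**Reward-Agnostic Exploration.** The exploration in Item 3 ignores the rewards. With $K=1$, therefore, $\tilde O(H^3SA/\epsilon^2)$ episodes serve any fixed family of polynomially many reward functions, even if the family is revealed only afterwards. Li et al. [12] obtained this rate for very small $\epsilon$, and Ridel and Cohen [17] reduced the extra term to $H^4S^2A/\epsilon$. Our bound has no extra term. Chen and Zhang [2] study the closely related multi-reward problem.

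**Why Is Collaboration Harder in an MDP?** A part of the MDP may be so hard to reach that no agent finds it in one round, while every agent finds it in the next, longer round. Each agent must then learn that part alone. This can recur at every scale, and it causes the terms $i<R-1$ in (1).

An optimal algorithm must therefore mix shared data with local learning. It must also keep exploring on behalf of the next round. Both tasks have to be done with as few as $\tilde O(1)$ local samples per pair, which is far too few to estimate the distributions $P_x$.

**Related Work.** Karpov and Zhang [7] give gap-dependent round–regret tradeoffs for collaborative bandits. For MDPs, federated algorithms achieve linear speedup for large $T$ [9, 19, 22]. They synchronize whenever the count of some pair has grown enough, so their worst-case round bounds are at least proportional to $HSA$. Some of them allow adversarial initial states or heterogeneous agents, which we do not.

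In the batched model, policies cannot adapt within a round. There, Zhang, Jiang, Zhou and Ji [21] obtain near-optimal regret over $N$ episodes with $O(H+\log\log N)$ batches, up to additive terms such as $S^{11/2}A^{9/2}H^{17/2}$. They also show that $\tilde\Omega(H)$ batches are necessary. Related thresholds at $H$ appear in [1, 6]. Item 1 shows that local adaptivity removes this barrier when $T\gtrsim KHSA$. The algorithm behind Item 2 is itself batched, and it removes those additive terms at the price of logarithmic factors in the number of batches.

We borrow the following ideas.

- The union bound over the possible histories of doubling counts is from Zhang, Chen, Lee and Du [20].
- Protecting a holdout set by revealing only pass or fail is from adaptive data analysis [4].
- Replaying stored transitions from queues is from Mandel et al. [13].
- Pessimistic planning with split samples follows [11], corrections of order $1/N$ appear in [10], and reward shaping is from [15].
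- The square-root schedule is from batched bandits [16].
- The trees and the corridor in our hard instances are from Domingues et al. [3]. Combination locks are standard in batched lower bounds.

**Notations and Conventions.** We assume $S\ge16$, $A\ge2$ and $H\ge8\log_2S$. *In all proofs we divide the rewards by $H$*, so that values lie in $[0,1]$. Theorems are stated in the original scale.

| Symbol | Meaning |
|---|---|
| $D$ | the number of pairs, $HSA$ |
| $L$ | $C_0\iota^2$, for a large integer constant $C_0$ |
| $x_h$ | the pair played at step $h$ |
| $P_xV,\ \sigma_x^2(V)$ | the mean and variance of $V$ under $P_x$ |

"With high probability" (w.h.p.) means with probability at least $1-e^{-L/4}$. We use $2^{O(\iota)}$ such events, so their failure adds $O(1)$ to the expected regret.

**Roadmap.** Section 2 outlines the proofs. Section 3 gives the algorithms and Section 4 the lower bounds. Section 5 treats policy identification.

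## 2 Technical Overview

### 2.1 Upper Bounds

**Stage 1: One agent.** The subroutine Explore has low regret and also collects data that cover the optimal policy. The difficulty is that its value functions depend on the samples used to evaluate them. We check every estimate against a holdout block, and we relearn a pair from scratch when its check fails. A holdout block fails at most once, so it remains reliable. A counting argument shows that fewer than $D$ checks fail in total.

**Stage 2: Using shared data.** The subroutine Shape turns the pooled data into a new reward function. On well-covered pairs, the new reward is the estimated advantage. On poorly covered pairs, a random flag restores the original rewards. The optimal policy collects little new reward in absolute value, and this makes the next run of Explore cheap.

**Stage 3: Many rounds.** The agents jointly run one copy of Explore. It adapts after every episode by replaying stored transitions, and real episodes only refill the store. A pair whose store may be low is blocked until the round ends. A trajectory contains $H$ pairs, each blocked at most $\iota$ times, so it is clear in half of any $2H\iota$ rounds.

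### 2.2 Lower Bounds

We hide a bandit with $\Omega(D)$ arms behind a combination lock, which an episode enters with probability $p$. An exchange of messages is worth only $O(\log 2K)$ stages of the lock. With $R\ll H$, opening it therefore takes about $D/p$ time steps. By tuning $p$, we keep it closed until a chosen round, in which each agent faces the bandit alone.

This limits the ratio of consecutive round lengths. A second limit comes from the usual statistical argument. Together they reproduce the schedule of our algorithm.

## 3 Collaborative Algorithms for Regret Minimization

### 3.1 Preparation

For $\rho\ge1$ define the schedule
$$U_1=\rho^2,\qquad U_j=\min\big\{\rho^2U_{j-1},\ \rho\sqrt{KU_{j-1}}\big\}. \tag{2}$$

**Lemma 1.** *Let $u\ge1$ and $v=u/K$.*

1. *$U_j$ is nondecreasing in $j$. We have $U_R\ge u$ if and only if $\rho\ge\rho_R$, and $U_R=u$ when $\rho=\rho_R$.*
2. *$\rho_R\ge\max\{1,\sqrt v\}$ for all $R$, and $\rho_R\le2\max\{1,\sqrt v\}$ for $R\ge\iota$.*
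3. *For $v\ge1$ and $\alpha\ge2$, the least $R$ with $\rho_R^2\le\alpha v$ is $\Theta\big(1+\frac{\log K}{\log\alpha v}+\log^+\frac{\log K}{\log\alpha}\big)$.*

*Proof.* Put $w_j=U_j/(K\rho^2)$. Then $w_1=1/K$ and $w_j=\min\{\rho^2w_{j-1},\sqrt{w_{j-1}}\}\in[w_{j-1},1]$. Both maps in the minimum are increasing, and $\sqrt{\rho^2w}\le\rho^2\sqrt w$. So the smallest composition takes its square roots last:
$$w_R=\min_{0\le i<R}\big(\rho^{2(R-1-i)}/K\big)^{2^{-i}}.$$
Solving $K\rho^2w_R\ge u$ gives (1), and hence Item 1.

The lower bounds in Item 2 follow from the term $i=0$ and from $w_R\le1$. If $\rho\ge2$, then $w_j$ at least doubles while it is at most $1/4$. Thus $w_\iota\ge1/4$, which gives the upper bound.

For Item 3 take $\rho^2=\alpha v$, so that we need $w_R\ge1/\alpha$. The quantity $\log(1/w_j)$ starts at $\log K$. In each step it drops by the smaller of $\log\alpha v$ and half its value. The bound follows. ∎

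Policies may be randomized and may depend on the history of the episode. We also let a policy *quit* at a state instead of playing an action. Sums along an episode then run over the pairs played before quitting. For a function $g$ on pairs, let
$$G(\pi)=\mathbb E_\pi\sum_hg(x_h),\qquad \bar G(\pi)=\mathbb E_\pi\sum_h|g(x_h)|.$$
We call $g$ *tame* if $\bar G\le8$ for every policy and every starting state. The *exposure* of $\pi$ with respect to sample counts $m$ is
$$z_\pi(m,\kappa)=\mathbb E_\pi\min\Big\{1,\sum_h\frac{\kappa}{m(x_h)}\Big\},$$
where $\kappa/0=\infty$. Note that $z_\pi(m,c\kappa)\le c\,z_\pi(m,\kappa)$ for $c\ge1$.

The next two lemmas describe our subroutines. They are proved in Section 3.4.

**Lemma 2 (Explore).** *Take an MDP with $H$ steps and at most $2D$ pairs, a known tame function $g$, a number $\Lambda\ge16$ and an integer $n\le2KT$. Split $1,\dots,n$ into consecutive batches, either of size one (serial mode) or $2H\iota$ batches of equal size (batched mode).*

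*Explore chooses policies $\pi_1,\dots,\pi_n$, each using only episodes of earlier batches, and plays each of them $100$ times. It returns a list of $m(x)$ next states for each pair $x$. It can be coupled with an ideal run so that the two coincide w.h.p. In the ideal run:*

1. *Given the policies and the counts, the lists consist of independent samples from the distributions $P_x$.*
2. *W.h.p., every policy $\pi$ that never quits satisfies*
$$\sum_{i=1}^n\big(G^\circ-G(\pi_i)\big)+\frac{\Lambda n}{8}\,z_\pi(m,L)\le C_1\Lambda D\iota^3.$$
*Here $C_1$ is a constant, $G^\circ=G(\pi)-\bar G(\pi)/\Lambda$ in serial mode, and $G^\circ=-2\bar G(\pi)$ in batched mode.*

When applying Lemma 2 we may therefore work with ideal runs.

**Lemma 3 (Shape).** *Suppose we have $N(x)$ independent samples from each $P_x$. Let $0<\eta\le1/8$ and $\kappa\ge4L/\eta$, and put $\beta=4L/(\eta\kappa)$ and $F=z_{\pi^\star}(N,\kappa)$.*

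*Shape builds a policy $\hat\pi$, a number $\hat v$, an MDP $\mathcal M'$ and a function $g$ on the pairs of $\mathcal M'$. The MDP $\mathcal M'$ is the original one with an extra state bit that the agent simulates. Interpret quitting as switching to $\hat\pi$. Then w.h.p. $g$ is tame, and:*

1. *$V^\pi\ge\hat v+G(\pi)-20\eta$ for every policy $\pi$ of $\mathcal M'$.*
2. *$V^\star\le\hat v+G(\pi^\star)+20\eta+\beta F$ and $\bar G(\pi^\star)\le4F+20\eta$.*

Before any data are available, we use the *trivial shape*: the original MDP, $g=r$, $\hat v=0$ and any $\hat\pi$. It satisfies the same conclusions with $\eta=\beta=0$ and $F=1$.

After running Explore on $\mathcal M'$, we forget the extra bit and merge the two lists of each pair. This can only decrease the exposure. Let $\Gamma=16C_1\iota^3$.

**Lemma 4.** *Run Explore on the output of Shape. Put $\Xi=\eta+\beta F+F/\Lambda$ in serial mode and $\Xi=\eta+F$ in batched mode. If*
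$$100\,n\,\Xi\le C_1\Lambda D\iota^3, \tag{3}$$
*then w.h.p. the regret of the run is $O(\Lambda D\iota^3)$ and $z_{\pi^\star}(m,L)\le\Gamma D/n$.*

*Proof.* By Lemma 3, $V^\star-V^{\pi_i}\le G(\pi^\star)-G(\pi_i)+40\eta+\beta F$. The difference $G(\pi^\star)-G^\circ$ equals $\bar G(\pi^\star)/\Lambda$ in serial mode and is at most $3\bar G(\pi^\star)$ in batched mode. Hence $V^\star-V^{\pi_i}\le G^\circ-G(\pi_i)+100\,\Xi$. Lemma 2 now gives
$$\sum_i(V^\star-V^{\pi_i})+\frac{\Lambda n}{8}z_{\pi^\star}(m,L)\le2C_1\Lambda D\iota^3.$$
Both terms on the left are nonnegative. ∎

**Lemma 5.** *If $N=m_1+\dots+m_K$, then $z_\pi(N,KL)\le\frac4K\sum_kz_\pi(m_k,L)$.*

*Proof.* Fix a trajectory. Let $z_k=\min\{1,\sum_hL/m_k(x_h)\}$, and let $\bar z$ be the average of the $z_k$. We show that $\min\{1,\sum_hKL/N(x_h)\}\le4\bar z$. This is clear if $\bar z\ge1/2$. Otherwise $I=\{k:z_k<1\}$ has more than $K/2$ elements. The inequality $1/N(x)\le|I|^{-2}\sum_{k\in I}1/m_k(x)$ then gives $\sum_hKL/N(x_h)\le K|I|^{-2}\sum_{k\in I}z_k\le4\bar z$. ∎

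### 3.2 Few Rounds

**Theorem 6.** *For all $K$ and $R$ and all $T\ge HSA$, we have $\mathrm{Reg}(K,T,R)=O(\iota^4KH^2SA\,\rho_R)$.*

**Algorithm and Intuition.** By Lemma 1 we may assume $R\le\iota$. Take the schedule (2) with $\rho=\rho_R$, and let $\Lambda=C_2\rho$ for a large constant $C_2$. Round $j$ goes as follows.

1. If $j=1$, use the trivial shape. Otherwise pool the lists returned in round $j-1$ and run Shape with $\eta=1/(8\sqrt{KU_{j-1}})$ and $\kappa=L\max\{K,4/\eta\}$.
2. Each agent runs its own copy of Explore in serial mode, with $n_j=\lceil DU_j\rceil$.

Since $n_R=T$, the rounds last at least $T$ steps in total. We stop at time $T$, which can only reduce the regret.

The second term in (2) accounts for the statistical error of the pooled data. The first accounts for the part of the MDP that these data miss.

*Proof of Theorem 6.* We verify (3) by induction on $j$. For $j=1$ we have $n_1\Xi=n_1/\Lambda\le2D\rho$.

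Let $j\ge2$ and $U=U_{j-1}$. Lemmas 4 and 5, applied to round $j-1$, give $z_{\pi^\star}(N,KL)\le4\Gamma/U$. Hence $F\le\frac{\kappa}{KL}\cdot\frac{4\Gamma}{U}$, and so
$$F\le\frac{4\Gamma}{U}+\frac{128\Gamma}{\sqrt{KU}},\qquad\beta F\le\frac{128\Gamma}{\sqrt{KU}}.$$
By (2), $U_j/\sqrt{KU}\le\rho$ and $U_j/(U\Lambda)\le\rho$. Therefore $n_j\Xi=O(\Gamma D\rho)$, with a constant that does not depend on $C_2$. So (3) holds in every round once $C_2$ is large enough.

By Lemma 4, each agent has regret $O(\rho D\iota^3)$ in each of at most $\iota$ rounds. Multiplying by $K$, and by $H$ to restore the scale, proves the theorem. ∎

### 3.3 Many Rounds

**Theorem 7.** *If $R\ge2H\iota^2$, then $\mathrm{Reg}(K,T,R)=\tilde O\big(\min\{HKT,\sqrt{H^3SAKT}+KH^2\}\big)$.*

*Proof.* The normalized regret is at most $KT$, so we may assume $KT\ge D$ and $T\ge2H\iota$.

In phase $j=0,1,\dots$, the agents jointly run one copy of Explore in batched mode, with
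$$n_j=2H\iota K2^j,\qquad\Lambda_j=C_2\big(1+\sqrt{n_j/D}+n_0/D\big).$$
Each batch takes one round, and its episodes are divided evenly among the agents. Phase $0$ uses the trivial shape. Phase $j\ge1$ runs Shape on the lists of phase $j-1$, with $\eta=\min\{1/8,\sqrt{D/n_{j-1}}\}$ and $\kappa=4L/\eta$.

We stop at time $T$. At most $\iota$ phases are started, and each has $n_j\le2KT$. So at most $2H\iota^2$ rounds are used.

In phase $0$ we have $n_0\Xi=n_0$. In phase $j\ge1$, induction gives $F\le\min\{1,4\Gamma D/(\eta n_{j-1})\}$. For either value of $\eta$, this yields $n_j\Xi=O(\Gamma\sqrt{Dn_j})$. Thus (3) holds for large $C_2$, and each phase has regret $O\big(\iota^3(D+\sqrt{DKT}+KH\iota)\big)$. ∎

### 3.4 Auxiliary Algorithms

#### 3.4.1 Shaping the Rewards

Let $\hat P_x$ be the empirical distribution of the samples of $x$, and let $b(x)=2L/(\eta N(x))$. Going backwards from $\hat V=0$ at step $H+1$, set
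$$\hat Q(x)=\max\{0,\ r(x)+\hat P_x\hat V-b(x)\},\qquad\hat V(s)=\max_a\hat Q(s,a)\in[0,1].$$
If $N(x)=0$, we set $\hat Q(x)=0$. Let $\hat\pi$ be greedy for $\hat Q$, and let $\hat v=\hat V(s_1)$. For $x=(s,a)$, put $c(x)=\hat V(s)-\hat Q(x)\ge0$ and $\phi(x)=\min\{1,\kappa/N(x)\}$.

The extra bit of $\mathcal M'$ is a flag, which is initially down. Playing $x$ raises it with probability $\phi(x)$, independently of the next state. Once raised, it stays up. Define
$$g(x,\text{down})=-(1-\phi(x))\,c(x)+\phi(x)\big(r(x)-\hat V(s)\big),\qquad g(x,\text{up})=r(x).$$

*Proof of Lemma 3.* Write $\sigma_x^2=\sigma_x^2(\hat V)$. The values of $\hat V$ at the step after $x$ are independent of the samples of $x$. So by Lemma 16, w.h.p. $|\hat P_x\hat V-P_x\hat V|\le\eta\sigma_x^2+b(x)$ for every $x$ with $N(x)>0$. Hence $e(x)=r(x)+P_x\hat V-\hat Q(x)$ satisfies
$$e(x)\ge-\eta\sigma_x^2\ \text{ always},\qquad e(x)\le\eta\sigma_x^2+\beta\phi(x)\ \text{ if }\phi(x)<1.$$

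Run any policy from any state $s$ with the flag down. Call a step *clean* if it is played before quitting and the flag is still down after it. Let $\sum'$ denote the sum over clean steps. Let $s_\nu$ be the state at the first step that is not clean, where $\nu=H+1$ is allowed. Put $\bar c=\mathbb E\sum'c$ and $W=\mathbb E\sum'\sigma^2$, and let $f$ be the probability that the flag is raised.

Whether a step is clean is decided before its next state is drawn. Telescoping, and using $\mathbb E\sum'\phi\le f$, we obtain
$$\mathbb E\Big[\sum\nolimits'r+\hat V(s_\nu)\Big]=\hat V(s)-\bar c+\mathbb E\sum\nolimits'e,\qquad-\eta W\le\mathbb E\sum\nolimits'e\le\eta W+\beta f. \tag{4}$$
In particular, $\bar c\le2+W/8$.

Next, write $\sigma_{x_h}^2=[P_{x_h}\hat V^2-\hat V(s_h)^2]+[\hat V(s_h)^2-(P_{x_h}\hat V)^2]$. The first brackets telescope in expectation to at most $1$. Since $\hat V(s_h)-P_{x_h}\hat V=r+c-e$, the second bracket is at most $2(r+c+\eta\sigma^2)$. Thus $W\le3+2\bar c+W/4$. Together, the two bounds give $W\le14$ and $\bar c\le4$.

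The same computation applies to $\hat\pi$ with all steps counted as clean, since it then needs only the lower bound on $e$. There $c=0$, so $W\le4$ and
$$V^{\hat\pi}(s)\ge\hat V(s)-4\eta\quad\text{for all }s. \tag{5}$$

By the definition of $g$,
$$G=-\bar c+\mathbb E\Big[\mathbf 1\{\text{flag raised}\}\Big(\sum_{h\ge\nu}r(x_h)-\hat V(s_\nu)\Big)\Big],\qquad\bar G\le\bar c+2f\le6. \tag{6}$$
Starting with the flag up, we have $\bar G\le1$. So $g$ is tame.

For Item 1, combine (4) and (6). If the policy quits with the flag down, then by (5) the policy $\hat\pi$ earns at least $\hat V(s_\nu)-4\eta$. If it quits with the flag up, then $\hat\pi$ earns at least $0$. Hence $V^\pi\ge\hat v+G(\pi)-14\eta-4\eta$.

The policy $\pi^\star$ never quits, and it has $f\le F$. For this policy, (4) and (6) give $V^\star\le\hat v+G(\pi^\star)+14\eta+\beta F$. By (5), $\hat v\le V^\star+4\eta$, so $-G(\pi^\star)\le18\eta+F$. Then (6) gives $\bar c\le f-G(\pi^\star)\le2F+18\eta$, and so $\bar G(\pi^\star)\le4F+18\eta$. ∎

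#### 3.4.2 Exploration with Checked Estimates

Let $\mathcal L=\{L,2L,4L,\dots\}$. At most $\iota$ of its elements are at most $n$. Let $\tilde g=g-|g|/\Lambda$.

Explore *simulates* $n$ episodes. For each pair it keeps the number $m(x)$ of simulated visits, and the number $m^\circ(x)$ of those made since the last *reset* of $x$. The *level* $\ell(x)$ is the largest element of $\mathcal L$ that is at most $m^\circ(x)$, or $0$ if there is none. Put $q(x)=L/\ell(x)$, with $q(x)=1$ at level $0$.

Whenever the level of $x$ rises, $x$ gets a new *training block* and a new *holdout block*. Each consists of $\ell(x)$ samples of $P_x$, drawn when first used. For a block and a function $V$ with values in $[0,\Lambda]$, let $\hat\mu$ and $\hat\sigma^2$ be the sample mean and the unbiased sample variance of $V$. Put
$$\hat w=\hat\sigma\sqrt{q(x)}+\Lambda q(x),\qquad w=\sigma_x(V)\sqrt{q(x)}+\Lambda q(x).$$

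**Algorithm Explore.** For $i=1,\dots,n$:

1. *Plan.* Set $V=0$ at step $H+1$. For $h=H,\dots,1$, do the following.
   - For each unblocked pair $x$ of step $h$ with $\ell(x)>0$, compute $\theta_x=\hat\mu_{\rm tr}+66\hat w_{\rm tr}$ from the training block. Use the holdout block to test whether
     $$6\hat w_{\rm ho}\le\theta_x-\hat\mu_{\rm ho}\le606\,\hat w_{\rm ho}.$$
     If the test fails, reset $x$ by setting $m^\circ(x)=0$.
   - For each unblocked pair $x$ of step $h$, set $Q(x)=\Lambda$ if $\ell(x)=0$, and $Q(x)=\min\{\Lambda,\ \tilde g(x)+\theta_x+\Lambda q(x)\}$ otherwise.
   - Let $V(s)$ be the maximum of $0$ and the values $Q$ of the unblocked pairs at $s$.
2. *Choose $\pi_i$.* It quits at $s$ if $V(s)=0$, and otherwise plays a maximizing pair. It also quits right after playing a pair of level $0$.
3. *Simulate.* Run $\pi_i$ once, drawing one sample for each played pair of positive level. Increase $m$ and $m^\circ$ for all played pairs. Block those pairs whose count $m$ has just entered $\mathcal L$.
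4. *Refill.* If $i$ ends a batch, play each policy of the batch $100$ times in the real environment. Append every transition seen before quitting to the queue of its pair. Unblock all pairs.

At the end, draw and return $m(x)$ further samples for each pair with $m(x)\ge L$. For the other pairs, report the count $0$. This does not change $z_\pi(m,L)$.

In the real run, drawing a sample of $P_x$ means removing the first entry of the queue of $x$. If the queue is empty, an arbitrary state is used. In the *ideal run*, every draw is a fresh independent sample, so Item 1 of Lemma 2 is immediate.

**Claim 8.** *The real and ideal runs can be coupled so that they coincide w.h.p.*

*Proof.* Give each pair an infinite sequence of independent samples. Real visits before quitting reveal this sequence in order, and the ideal run reads it directly. The two runs agree until a draw finds an empty queue.

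Let $m_0$ be the value of $m(x)$ at the start of the current batch. A draw at $x$ during the batch requires that $x$ is unblocked and $m(x)\ge L$. This forces $m_0\ge L$ and $m(x)<2m_0$. Up to and including this draw, the blocks have used at most $4m(x)$ samples and the simulation at most $m(x)+1$. So $10m_0$ real visits are enough. They are also enough for the final draws, where $m_0=m(x)$.

Let $\mu$ be the sum, over the policies of completed batches, of the probability of playing $x$. By Lemma 17, w.h.p. the following hold for all pairs at all batch ends: $m_0\le2\mu+L/2$ in the ideal run, and there have been at least $50\mu-L$ real visits in the real run. While the runs agree and $m_0\ge L$, this gives at least $12.5m_0-L\ge10m_0$ real visits. So no draw finds an empty queue. ∎

From now on we consider the ideal run. We regard the blocks assigned at the $j$-th level rise of $x$ as prefixes of two infinite sample sequences, all generated independently in advance.

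Call a block *accurate* for $V$ if $|\hat\mu-P_xV|\le2w$ and $w/3\le\hat w\le3w$. For a fixed $V$ and a fixed block size, Lemma 16 gives $|\hat\mu-P_xV|\le 2w$ and $|\hat w-w|\le2\Lambda q(x)$ with probability at least $1-4e^{-L}$. These imply accuracy. We use two consequences.

- If both blocks are accurate, then $\theta_x-\hat\mu_{\rm ho}\in[18w,202w]$, and the test passes.
- If the holdout block is accurate and the test passes, then
$$0\le\theta_x-P_xV\le2000\,w. \tag{7}$$

**Claim 9.** *W.h.p., (7) holds for every test that passes.*

*Proof.* Fix one of the at most $2Dn$ holdout blocks. Consider a modified run in which all tests against this block are declared passed. That run never reads the block. So the size of the block, and the at most $n$ functions submitted to it, are independent of its contents. With probability at least $1-4ne^{-L}$, the block is accurate for all these functions.

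The actual run submits the same functions up to and including the first failure, and it never uses the block after that. A union bound over the blocks finishes the proof. ∎

**Claim 10.** *W.h.p., there are fewer than $D$ resets.*

*Proof.* The *transcript* lists, in order, all level rises, resets, blockings and unblockings, each with the name of its pair. Cut it at the $D$-th reset. It then has at most $3D\iota$ level rises, at most $4D\iota$ blockings and unblockings, and $D$ resets. So there are at most $(8D+1)^{8D\iota}=e^{O(D\iota^2)}$ candidate transcripts.

Fix a candidate. At each of its resets, it determines the level, the current blocks and the blocked status of every pair. Hence the function $V$ tested at a reset of step $h$ is a fixed function of the training sequences of steps after $h$.

If the candidate occurs, then at each reset one of the two blocks is inaccurate for that function. Different resets use different blocks. Given all sequences of steps after $h$, these events for the resets of step $h$ are independent, and each has probability at most $8e^{-L}$. Conditioning step by step, the candidate has probability at most $(8e^{-L})^D$. A union bound proves the claim when $C_0$ is large. ∎

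Let $V_i$ and $q_i$ denote $V$ and $q$ after planning for episode $i$. Put
$$J_i=\mathbb E_{\pi_i}\sum_hq_i(x_h),\qquad\psi_i(\pi)=\mathbb E_\pi\Big[1-\prod_h\big(1-q_i(x_h)\big)\Big].$$

**Claim 11.** *Assume (7) for all passed tests. If $\pi$ never plays a pair that is blocked in episode $i$, then*
$$G(\pi)-\frac{\bar G(\pi)}{\Lambda}+\frac\Lambda2\psi_i(\pi)\ \le\ V_i(s_1)\ \le\ G(\pi_i)+O(\Lambda J_i).$$

*Proof.* We prove the left inequality for all starting states by backward induction. It suffices to treat a deterministic first move. If $\pi$ quits, we use $V_i\ge0$. If it plays $x$ and $Q(x)=\Lambda$, the left side is at most $8+\Lambda/2\le\Lambda$. Otherwise, (7) gives $Q(x)\ge\tilde g(x)+P_xV_i+\Lambda q_i(x)$. Playing $x$ adds at most $q_i(x)$ to $\psi_i$, so the induction goes through.

For the right inequality, treat pairs of level $0$ as leading to a terminal state of value $0$. Then $\pi_i$ is a Markov policy. Let $y(x)=Q(x)-\tilde g(x)-P_xV_i$. By (7), or directly at level $0$,
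$$y(x)\le2001\big(\sigma_x(V_i)\sqrt{q_i(x)}+\Lambda q_i(x)\big).$$
We have $V_i=\Phi_1+\Phi_2$, where $\Phi_1$ and $\Phi_2$ are the value functions of $\pi_i$ for the rewards $\tilde g$ and $y$. Tameness gives $|\Phi_1|\le16$, and hence $|\Phi_2|\le2\Lambda$.

All expectations below are under $\pi_i$. Let $Y=\mathbb E\sum\max\{y,0\}$. The left inequality, applied to $\pi_i$, gives $\mathbb E\sum y=\Phi_2(s_1)\ge0$. Hence $\mathbb E\sum|y|\le2Y$.

If $\Phi$ is the value function of $\pi_i$ for a reward $f$, telescoping gives
$$\mathbb E\sum_h\sigma_{x_h}^2(\Phi)\le\mathbb E\sum_h\big(\Phi(s_h)^2-(P_{x_h}\Phi)^2\big)\le2\|\Phi\|_\infty\,\mathbb E\sum_h|f(x_h)|.$$
Applying this to $\Phi_1$ and $\Phi_2$, we get $W:=\mathbb E\sum\sigma_{x_h}^2(V_i)\le128\,\bar G(\pi_i)+16\Lambda Y$. By the Cauchy–Schwarz and AM–GM inequalities,
$$Y\le2001\big(\sqrt{WJ_i}+\Lambda J_i\big)\le\frac{W}{256\Lambda}+O(\Lambda J_i)\le\frac{\bar G(\pi_i)}{2\Lambda}+\frac{Y}{16}+O(\Lambda J_i).$$
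So $Y\le\bar G(\pi_i)/\Lambda+O(\Lambda J_i)$. Finally, $V_i(s_1)\le G(\pi_i)-\bar G(\pi_i)/\Lambda+Y$. ∎

*Proof of Lemma 2.* Between two resets, the simulated visits to a pair collect a total $q$ of at most $L$ per level. By Claim 10, the total over all simulated episodes is at most $3DL(\iota+1)$. One episode collects at most $H$. So Lemma 17 gives, w.h.p., $\sum_iJ_i=O(DL\iota+HL)=O(D\iota^3)$.

The final counts satisfy $q_i(x)\ge\min\{1,L/m(x)\}$. So on every trajectory,
$$1-\prod_h(1-q_i(x_h))\ge\frac12\min\Big\{1,\sum_h\frac{L}{m(x_h)}\Big\}.$$
In serial mode no pair is blocked during planning. Thus $\psi_i(\pi)\ge z_\pi(m,L)/2$, and we sum Claim 11 over $i$.

In batched mode, let $\pi^{(i)}$ follow $\pi$ but quit instead of playing a pair that is blocked in episode $i$. Then $G(\pi^{(i)})-\bar G(\pi^{(i)})/\Lambda\ge-2\bar G(\pi)$. A fixed trajectory of $\pi$ has $H$ pairs, each blocked in at most $\iota$ batches. So it contains no blocked pair for at least half of the indices $i$. Averaging over trajectories gives $\sum_i\psi_i(\pi^{(i)})\ge nz_\pi(m,L)/4$. We again sum Claim 11 over $i$. ∎

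## 4 Lower Bounds for Regret Minimization

**Theorem 12.** *For every $R$,*
$$\mathrm{Reg}(K,T,R)=\Omega\big(\min\{HKT,\ \sqrt{H^3SAKT}+KH^2/\iota^2\}\big).$$
*If $R\le H/(128\iota^2)$, then $\mathrm{Reg}(K,T,R)$ is $\Omega(HKT/\iota)$ for $T<HSA$, and $\Omega(KH^2SA\,\rho_R/\iota)$ for $T\ge HSA$.*

### 4.1 The Hard Instances

There are two absorbing states, *dead* and *win*. The only nonzero rewards are paid in *win*, which gives $1/H$ at every step $h>H/2$. Any action not described below leads to *dead*.

A *tree* is a complete binary tree of depth $d=\lfloor\log_2(S/4)\rfloor$, which the agent descends deterministically using two actions. Each of the $A$ actions at a leaf is an *exit*. A tree uses at most $S/2$ states, takes $d+1$ steps, and has $Z\ge\max\{8,SA/8\}$ exits. An episode has three parts.

1. **Entry.** The first step leads into the lock with probability $p$, and to *dead* otherwise.
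2. **Lock.** The lock is a chain of $M=\lfloor H/(8(d+1))\rfloor\ge H/(16\iota)$ trees. In each tree one exit, the *key*, leads onward. The keys are independent and uniform.
3. **Bandit.** A corridor of length $\lfloor H/8\rfloor$ follows, and the agent may enter a final tree from any of its positions. An *arm* is a position together with an exit, so there are at least $\max\{32,D/128\}$ arms. Each arm leads to *win* with probability $1/2$, except for a uniformly random *special* arm, which does so with probability $1/2+\Delta$.

These parts take at most $1+3H/8\le H/2$ steps, so reaching *win* is worth at least $1/2$.

### 4.2 The Two Sub-problems

Let $c_0=2^{-14}$.

**Lemma 13.** *Suppose that the first $t$ time steps meet at most $H/(128\iota^2)$ rounds, and that $pt\le c_0D/\iota$. Then the probability that some agent passes the lock in these steps is at most $1/4$.*

*Proof.* After each round, reveal all keys up to and including that of the first tree that nobody has passed. Given everything seen so far, the remaining keys are still independent and uniform.

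Consider a round of length $\tau$. Let $X_k$ be the number of trees with unrevealed keys that agent $k$ passes in it. Condition on the past, on the agent's random bits and on its entry coins, and suppose that $b$ of its episodes enter the lock.

Call it a *trial* when the agent takes an exit of the first tree whose key it has not yet found. A failed trial sends the episode to *dead*. The sequence of trial outcomes up to the $y$-th success determines everything the agent has seen, and so determines the next $y$ keys. There are at most $\binom{b+y}{y}$ such sequences. Therefore $\Pr[X_k\ge y]\le\binom{b+y}{y}Z^{-y}$, and
$$\mathbb E\,2^{X_k}\le(1-2/Z)^{-(b+1)}\le e^{4(b+1)/Z}.$$
Averaging over $b\sim\mathrm{Bin}(\tau,p)$ gives $\mathbb E\,2^{X_k}\le e^{1+8p\tau/Z}$. By Jensen's inequality, $\mathbb E\max_kX_k\le\log_2K+2+12p\tau/Z$.

A round reveals at most $1+\max_kX_k$ keys. Since $\log_2K+3\le\iota$ and $MZ\ge D/(128\iota)$, the expected total number of revealed keys is at most
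$$\frac{H}{128\iota}+\frac{12pt}{Z}\le\frac M8+\frac M8.$$
Passing the lock reveals all $M$ keys, so Markov's inequality finishes the proof. ∎

The episodes *available* to an agent are all those of earlier rounds, together with its own earlier episodes in the current round. Let $\mathbb P_0$ denote the instance with no special arm.

**Lemma 14.** *Let $\pi$ be the policy that an agent chooses at a fixed time. Let $\mathcal E$ be either the empty event or the event that the lock is passed by a fixed earlier time, and suppose $\Pr[\mathcal E]\le1/4$. Let $B$ be the number of arm pulls in the available episodes, and suppose $\mathbb E_0[B\,\mathbf 1_{\mathcal E^c}]\le n$. Take $\Delta=\frac18\min\{1,\sqrt{D/(128n)}\}$. Then $V^\star-V^\pi\ge p\Delta/8$ with probability at least $1/3$.*

*Proof.* Let the *view* be a blank symbol on $\mathcal E$. Otherwise let it consist of the keys, all random bits and the available episodes. Whether $\mathcal E$ occurs is decided before any arm is pulled.

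By the chain rule, the KL divergence from the view under $\mathbb P_0$ to the view with special arm $a$ is at most $4\Delta^2\,\mathbb E_0[B_a\mathbf 1_{\mathcal E^c}]$, where $B_a$ counts the pulls of $a$. Its average over $a$ is at most $4\Delta^2\cdot128n/D\le1/16$.

On $\mathcal E^c$, run $\pi$ once from the entrance of the lock and record which arm it reaches, if any. This is a randomized function of the view. By Pinsker's inequality, the probability that $\mathcal E^c$ holds and this arm is special is at most $1/32+\sqrt{1/32}<1/4$.

So the probability that $\pi$ misses the special arm after entering has mean at least $1/2$. It is therefore at least $1/4$ with probability at least $1/3$. In that case $V^\star-V^\pi\ge p\cdot\frac14\cdot\frac\Delta2$. ∎

### 4.3 Concluding the Proof

*Proof of Theorem 12.* Fix an algorithm, and let $\mathcal R$ be its worst-case normalized expected regret. Let round $j$ end at time $t_j$, with $t_0=0$, and put $\tau_j=t_j-t_{j-1}$. In each application of Lemma 14 below, the same $p$ and $n$ serve all the episodes considered. Their regrets therefore add up.

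Taking $p=1$ and $n=KT$ for all episodes gives
$$\mathcal R=\Omega\big(\min\{KT,\sqrt{DKT}\}\big). \tag{8}$$
If Lemma 13 applies to $t$ with $p=1$, we may take $n=0$ for the first $t+1$ time steps. This gives
$$\mathcal R=\Omega\big(K\min\{T,t+1\}\big). \tag{9}$$
The choice $t=\lfloor H/(128\iota^2)\rfloor$ is allowed for every $R$. Together with (8), it proves the first bound.

Now let $R\le H/(128\iota^2)$. Then $t=\lfloor c_0D/\iota\rfloor$ is allowed in (9), which settles the case $T<D$. Assume $T\ge D$. For the episodes of round $j$, taking $p=1$ and $n=Kt_{j-1}+\tau_j$ gives
$$\mathcal R=\Omega\Big(K\tau_j\min\Big\{1,\sqrt{D/(Kt_{j-1}+\tau_j)}\Big\}\Big). \tag{10}$$

Alternatively, take $p=c_0/(\iota\max\{1,t_{j-1}/D\})$, and let $\mathcal E$ be the event that the lock is passed before round $j$. By Lemma 13, $\Pr[\mathcal E]\le1/4$. Outside $\mathcal E$, the only arm pulls available to an agent are its own in round $j$. So we may take $n=p\tau_j$, and
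$$\mathcal R=\Omega\big(K\min\{p\tau_j,\sqrt{Dp\tau_j}\}\big). \tag{11}$$

Put $\rho=C_3\iota\mathcal R/(KD)$ for a large constant $C_3$. Let $u_j=t_j/D$ and $y_j=\tau_j/D$. Then (9), (8), (10) and (11) give, in this order,
$$\rho\ge2,\qquad u\le\frac{K\rho^2}{4},\qquad y_j\le\frac\rho3\max\{1,\sqrt{Ku_{j-1}+y_j}\},\qquad y_j\le\frac{\rho^2}{4}\max\{1,u_{j-1}\}.$$

We show by induction that $u_j\le U_j$, where $U_j$ is the schedule (2) for this $\rho$. The fourth inequality gives $u_1\le\rho^2$.

Let $j\ge2$, and suppose $u_{j-1}\le U:=U_{j-1}$. Note that $U\ge\rho^2$. The fourth inequality gives $u_j\le\rho^2U$. The third gives $y_j^2\le\frac{\rho^2}{9}(KU+y_j)$, and hence
$$y_j\le\frac{\rho^2}{9}+\frac\rho3\sqrt{KU}\le\frac\rho2\sqrt{KU}.$$
The second gives $u_{j-1}\le\sqrt{uU}\le\frac\rho2\sqrt{KU}$. So $u_j\le\rho\sqrt{KU}$ as well, which completes the induction.

It follows that $u\le U_R$. By Lemma 1, $\rho\ge\rho_R$, that is, $\mathcal R=\Omega(KD\rho_R/\iota)$. ∎

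## 5 The Policy Identification Case

Here the agents explore for $R$ rounds, pool their observations, and output a policy. The algorithm *succeeds* if, on every MDP, this policy is $\epsilon$-optimal with probability at least $0.99$.

**Theorem 15.** *Let $0<\epsilon\le H/128$, and let $C$ be a large constant.*

1. *One round suffices if $T\ge C\iota^6\big(\frac{H^3SA}{K\epsilon^2}+\frac{H^2SA}{\epsilon}\big)$.*
2. *$2H\iota$ rounds suffice if $T\ge C\iota^6\big(\frac{H^3SA}{K\epsilon^2}+H\big)$.*
3. *Every successful algorithm has $T=\Omega\big(\frac{H^3SA}{K\epsilon^2}+\frac{H}{\iota^2}\big)$. If $R\le H/(128\iota^2)$, it also has $T=\Omega\big(\frac{H^2SA}{\epsilon\iota}\big)$.*

*In Items 1 and 2 the exploration does not use the rewards, and the guarantee holds simultaneously for any fixed family of at most $2^{\iota^2}$ reward functions.*

*Proof.* For Item 1, each agent runs Explore in serial mode with $g=0$, $\Lambda=16$ and $n=\lfloor T/100\rfloor$. After quitting it plays arbitrarily. By Lemmas 2 and 5, w.h.p. $z_\pi(N,KL)\le4\Gamma D/n$ for every $\pi$.

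Run Shape on the pooled lists with $\eta=\sqrt{D/(Kn)}\le1/8$ and $\kappa=L\max\{K,4/\eta\}$, and output $\hat\pi$. Lemma 3, applied to the policy that quits at once, gives
$$V^\star-V^{\hat\pi}\le5F+60\eta=O\Big(\Gamma\Big(\frac Dn+\sqrt{\frac{D}{Kn}}\Big)\Big)\le\frac\epsilon H.$$

For Item 2, the agents jointly run one copy of Explore in batched mode, with $g=0$, $\Lambda=16$ and $n=2H\iota K\lfloor T/(200H\iota)\rfloor$. We then repeat the calculation with $1$ in place of $K$.

In both cases only Shape uses the rewards. A union bound over its failure events therefore covers a whole family of reward functions.

For Item 3, apply Lemma 14 to the output policy, with all episodes available. Success requires $p\Delta/8\le\epsilon/H$. With $p=1$ and $n=KT$, this gives $KT=\Omega(DH^2/\epsilon^2)$.

Next take $p=128\epsilon/H$. If Lemma 13 applied with $t=T$, we could take $n=0$ and would get $p\Delta/8=2\epsilon/H$. So Lemma 13 cannot apply. This forces $T>H/(128\iota^2)$ for every $R$, and $pT>c_0D/\iota$ when $R\le H/(128\iota^2)$. ∎

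## Appendix A: Probability Tools

**Lemma 16** (Bernstein's inequality, and [14, Theorem 10]). *Take $\ell$ independent copies of a random variable in $[0,\Lambda]$ with mean $\mu$ and variance $\sigma^2$. Let $\hat\mu$ be the sample mean and, for $\ell\ge2$, let $\hat\sigma^2$ be the unbiased sample variance. Each of the following holds with probability at least $1-2e^{-L}$:*
$$|\hat\mu-\mu|\le\sigma\sqrt{2L/\ell}+\Lambda L/\ell,\qquad|\hat\sigma-\sigma|\le\Lambda\sqrt{2L/(\ell-1)}.$$

**Lemma 17.** *Let $X_1,X_2,\dots\in[0,1]$ be adapted random variables with conditional means $p_1,p_2,\dots$, and let $a>0$. Each of the following holds for all $t$ simultaneously with probability at least $1-e^{-a}$:*
$$\sum_{i\le t}X_i\le2\sum_{i\le t}p_i+a,\qquad\sum_{i\le t}X_i\ge\frac12\sum_{i\le t}p_i-a.$$

*Proof.* On $[0,1]$ we have $e^{x}\le1+2x$ and $e^{-x}\le1-x/2$. So $\exp\sum_{i\le t}(X_i-2p_i)$ and $\exp\sum_{i\le t}(p_i/2-X_i)$ are nonnegative supermartingales. Ville's maximal inequality gives both bounds. ∎
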